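\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\cyl[1]{\llbracket #1\rrbracket}
\newcommand\prefix{\mathord{\restriction}}
\DeclareMathOperator\dom{dom}
\newcommand\proofstep[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Failing effective recurrence by recoding the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Veltri's two necessary conditions for effective
Poincar\'e recurrence in Cantor space. A point that is not Kurtz random fails to
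return to some clopen set, and a point that is neither Schnorr random nor weakly
1-generic fails to return to some $\Pi^0_1$ set of positive computable measure,
each under a suitable computable measure-preserving transformation.

In both cases, the transformation is the two-sided shift, conjugated by a
recoding of finite blocks of bits. It is therefore total, invertible, and
mixing, which also answers three of Veltri's questions.
\end{abstract}

\section{Introduction}

Suppose that $T$ is a \emph{measure-preserving transformation (m.p.t.)} of a
probability space and that $A$ has positive measure. By the Poincar\'e
Recurrence Theorem, the points of $A$ that never come back to $A$ form a null
set. If $T$ and $A$ are required to be effective, one can ask exactly which
points are ever exceptional. Showing that a given point is exceptional means
producing a transformation and a set for it. This paper gives an elementary way
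of doing so in Cantor space $2^\N$ with the Lebesgue measure $\lambda$.

\subsection{Prior work}

Martin-L\"of random points are those that visit every $\Pi^0_1$ set of positive
measure under every computable ergodic m.p.t.\ \citep{Kucera,BDHMS,FGMN}.
\citet{Veltri} studied the situation in which the set must contain the point.
His sufficient conditions for recurrence have short proofs. The substantial
constructions of his paper establish the following two converses (Table~2 and
Sections~2.3 and~3.3 there).
\begin{enumerate}[(i)]
\item\label{V1} If $x$ is not Kurtz random, then $x$ never returns to some clopen
set $A\ni x$ of positive measure under some injective computable ergodic m.p.t.\
whose domain is a $\Sigma^0_1$ set containing $A$.
\item\label{V2} If $x$ is neither Schnorr random nor weakly 1-generic, then $x$
never returns to some $\Pi^0_1$ set $A\ni x$ of positive computable measure under
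some total computable m.p.t.
\end{enumerate}
He proves \ref{V1} by cutting and stacking, followed by a Lebesgue density
argument for ergodicity. He proves \ref{V2} by a separate recursion that
maintains ten conditions and reserves room for orbits not yet enumerated. Each
proof has ten steps.

Our approach draws on two older sources. The idea of conjugating the shift to
make a nonrandom point misbehave comes from \citet{GHR}. Building on work of
Schnorr, they use it to show that a point that is not Schnorr random violates the
ergodic theorem in some computable mixing system.

The other source is the description of null and meager sets by blocks of bits,
which is standard in the set theory of the reals. It is found in \citet{BS92} for
closed null sets, in \citet{Bar88} for arbitrary null sets, and in
\citet{Talagrand} and \citet[Section~2.2]{BJ} for meager sets. We prove the
effective forms that we need. What we add is the choice of block permutations
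that turns these descriptions into failures of recurrence.

\subsection{Main results}

Let $S$ be the left shift on $2^\Z$, given by $S(z)_i=z_{i+1}$, and give $2^\Z$
the fair-coin measure.

\begin{defn}
A \textbf{recoded shift} is a map $T=H^{-1}\circ S\circ H$, where
$H\colon 2^\N\to2^\Z$ is a measure-preserving bijection such that $H$ and
$H^{-1}$ are computable.
\end{defn}

A recoded shift inherits from $S$ the properties of being total, bijective,
computable, measure-preserving, and mixing (hence ergodic). Its domain $2^\N$ is
$\Sigma^0_1$ and contains every $A$. The following theorem therefore implies both
\ref{V1} and \ref{V2} in full.

\begin{thm}\label{main}
Let $x\in2^\N$.
\begin{enumerate}[(a)]
\item If $x$ is not Kurtz random, there are a clopen set $A\ni x$ with
$\lambda(A)=1/2$ and a recoded shift $T$ such that $T^k(x)\notin A$ for all $k>0$.
\item If $x$ is neither Schnorr random nor weakly 1-generic, there are a $\Pi^0_1$
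set $A\ni x$ with computable $\lambda(A)>0$ and a recoded shift $T$ such that
$T^k(x)\notin A$ for all $k>0$.
\end{enumerate}
\end{thm}

Since the dynamics is always that of $S$, no orbits have to be constructed and
ergodicity needs no separate argument. We only choose one finite permutation for
each block of bits. Table~\ref{summary} shows what these permutations achieve.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Hypothesis on $x$ & Nonnegative half of $H(x)$ & Condition defining $H(A)$\\
\midrule
Not Kurtz random & $1000\dots$ & Bit $0$ equals $1$\\[1ex]
Neither Schnorr random & Segment $n$ is $10^{2g_n}$ & For no $n$ does segment $n$\\
nor weakly 1-generic & for infinitely many $n$ & begin with $0^{g_n}$\\
\bottomrule
\end{tabular}
\caption{The two recodings, where $(g_n)_n$ is computable and $g_n>n$}
\label{summary}
\end{table}

\subsection{Organization}

Section~\ref{sec:Kurtz} introduces the recoding and proves part~(a) of
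Theorem~\ref{main}. Section~\ref{sec:Schnorr} proves part~(b). Each section begins
with the matching sufficient condition, so that the resulting characterizations
are proved here in both directions. These sufficient conditions are not used in
the proof of Theorem~\ref{main}. Standard definitions are collected in
Appendix~\ref{sec:background}.

\subsection{Notation}

We write $2^d$ for the set of binary strings of length $d$, $y\prefix i$ for the
first $i$ bits of $y$, and $\neg A$ for the complement of $A$. The cylinder of
sequences extending a string $\sigma$ is $\cyl\sigma$, and
$\cyl F=\bigcup_{\sigma\in F}\cyl\sigma$. Bits are numbered from $0$.

A \textbf{block structure} is a computable sequence $0=\ell_0<\ell_1<\cdots$.
Given one, we put $d_n=\ell_{n+1}-\ell_n$ and call
\[y^{[n]}=y_{\ell_n}y_{\ell_n+1}\dots y_{\ell_{n+1}-1}\in2^{d_n}\]
the \textbf{$n$th block} of $y\in2^\N$. In a computable sequence of finite
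objects, each object is given by an explicit finite list.

\section{Effective recurrence in clopen sets}\label{sec:Kurtz}

\subsection{Recurrence for Kurtz random points}

We begin with Veltri's sufficient condition and his argument for it, specialized
to Cantor space.

\begin{thm}[\citealp{Veltri}]\label{Kurtz-suff}
Let $T$ be a computable m.p.t., let $x\in\dom T$ be Kurtz random, and let $A$ be
a nonempty clopen set. If $x\in A$ or $T$ is ergodic, then $T^k(x)\in A$ for some
$k>0$.
\end{thm}

\begin{proof}
Write $T^{-k}(A)=W_k\cap\dom T$ with the sets $W_k$ uniformly $\Sigma^0_1$, and let
$P=\neg\bigcup_{k>0}W_k$. By Poincar\'e recurrence, the $\Pi^0_1$ set $A\cap P$ is
null, and $P$ itself is null if $T$ is ergodic. Under either hypothesis, Kurtz
randomness gives $x\notin P$.
\end{proof}

\subsection{Constructing recoded shifts}

Both of our transformations come from the next lemma. We permute the possible
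values of each block, cut the result in two, and send the two pieces to opposite
halves of $\Z$.

\begin{lem}\label{recode}
Fix a block structure, a computable sequence of integers $m_n$ with $0<m_n<d_n$,
and a computable sequence of permutations $\pi_n$ of $2^{d_n}$. For $y\in2^\N$,
write
\[\pi_n\bigl(y^{[n]}\bigr)=u_n(y)\,v_n(y),\qquad\text{where } |u_n(y)|=m_n,\]
and define $H(y)\in2^\Z$ by
\[H(y)=\dots v_2(y)\,v_1(y)\,v_0(y)\ \boldsymbol{.}\ u_0(y)\,u_1(y)\,u_2(y)\dots,\]
with coordinate $0$ just to the right of the dot. Then $T=H^{-1}\circ S\circ H$ is
a recoded shift.
\end{lem}

\begin{proof}
The words $u_n(y)$ and $v_n(y)$ are nonempty, and their lengths are computable and
do not depend on $y$. They therefore occupy the intervals of a fixed computable
partition of $\Z$. The map $H$ is computable, and it has a computable inverse:
given any $z\in2^\Z$, read off the words $u_n$ and $v_n$, and take
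$\pi_n^{-1}(u_nv_n)$ as the $n$th block. Under $\lambda$, the blocks $y^{[n]}$ are
independent and uniformly distributed, so the same is true of the strings
$\pi_n(y^{[n]})$. Hence the bits of $H(y)$ are independent and fair.
\end{proof}

Whenever we ask for a permutation $\pi_n$ with some decidable property, we take
the lexicographically first one. This makes $(\pi_n)_n$ computable.

\subsection{Characterizing Kurtz randomness}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The point $x$ is a path through a computable tree whose set of paths is null. Let
$F_\ell\subseteq2^\ell$ be level $\ell$ of the tree, so that
$|F_\ell|2^{-\ell}\to0$. Starting from $\ell_0=0$, let $\ell_{n+1}$ be the least
$\ell\geq\ell_n+2$ with $|F_\ell|2^{-\ell}\leq2^{-\ell_n-1}$. Obtain
$J_n\subseteq2^{d_n}$ by deleting the first $\ell_n$ bits of each string in
$F_{\ell_{n+1}}$. Then
\[x^{[n]}\in J_n\quad\text{and}\quad|J_n|\leq|F_{\ell_{n+1}}|\leq2^{d_n-1}
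\qquad\text{for all }n.\]
So we can choose $\pi_0$ to send $J_0$ into the strings beginning with $1$, and
$\pi_n$ for $n>0$ to send $J_n$ into the strings beginning with $0$.

Apply Lemma~\ref{recode} with $m_n=1$. The nonnegative half of $H(x)$ is then
$1000\dots$. The set $A=\{y:H(y)_0=1\}$ is clopen, has measure $1/2$, and contains
$x$. For $k>0$, we have $H(T^k(x))_0=H(x)_k=0$, so $T^k(x)\notin A$.
\end{proof}

This recovers Veltri's characterization. In its statement, $T$ ranges over
computable m.p.t.'s with $x\in\dom T$, and $A$ ranges over nonempty clopen sets.

\begin{cor}
Each of the following is equivalent to the Kurtz randomness of $x$.
\begin{enumerate}[(a)]
\item For all $T$ and all $A\ni x$, some $k>0$ has $T^k(x)\in A$.
\item For all ergodic $T$ and all $A$, some $k>0$ has $T^k(x)\in A$.
\item For all ergodic $T$ and all $A\ni x$, some $k>0$ has $T^k(x)\in A$.
\end{enumerate}
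\end{cor}

\begin{proof}
All three hold at a Kurtz random point by Theorem~\ref{Kurtz-suff}. All three fail
at any other point by Theorem~\ref{main}(a).
\end{proof}

\subsection{Discussion}

\citet[Section~2.4]{Veltri} asks for which points the transformation in \ref{V1}
can be made total, possibly while remaining injective or ergodic. He also asks
whether it can be made mixing. Theorem~\ref{main}(a) shows that all of these can
be arranged at once, for every point that is not Kurtz random.

The use of the two-sided shift matters here. The tree can prescribe the whole
nonnegative half of $H(x)$ because the information needed to recover $x$ is stored
in the negative half, which the forward orbit never brings to coordinate $0$.

\section[Effective recurrence in effectively closed sets with computable measure]
{Effective recurrence in $\Pi^0_1$ sets with computable measure}\label{sec:Schnorr}

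\subsection{Recurrence for Schnorr random and weakly 1-generic points}

Here too the sufficient condition and its proof are Veltri's.

\begin{thm}[\citealp{Veltri}]\label{Schnorr-suff}
Let $T$ be a computable ergodic m.p.t., let $x\in\dom T$ be Schnorr random or
weakly 1-generic, and let $A\ni x$ be $\Pi^0_1$ with computable $\lambda(A)>0$.
Then $T^k(x)\in A$ for some $k>0$.
\end{thm}

\begin{proof}
If $x$ is weakly 1-generic, then every $\Pi^0_1$ set containing $x$ contains a
cylinder. In particular, $x$ is Kurtz random, and Theorem~\ref{Kurtz-suff} applies
to a cylinder inside $A$.

Now let $x$ be Schnorr random. Write $T^{-k}(\neg A)=W_k\cap\dom T$ with the sets
$W_k$ uniformly $\Sigma^0_1$. Each has the computable measure $1-\lambda(A)$, so
it can be effectively approximated in measure by clopen subsets. It follows that
the sets $Q_N=W_1\cap\dots\cap W_N$ have uniformly computable measures. These
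measures tend to $0$ by ergodicity, so a computable subsequence of $(Q_N)_N$ is a
Schnorr test. Thus $x\notin W_k$ for some $k>0$.
\end{proof}

\subsection{Failing recurrence}

We first put a Schnorr test into block form. The lemma below is an effective
version of the theorem of \citet{Bar88} that every null set is a union of two
``small'' sets, and we follow the argument as presented by \citet{BS18}. The sets
$F_i$ in the proof form a total Solovay test in the sense of \citet{DG}.

\begin{lem}\label{blocks}
Suppose that $x$ is not Schnorr random, and let $m\colon\N\to\N$ be computable.
There are a block structure and a computable sequence of sets
$J_n\subseteq2^{d_n}$ such that
\[d_n>m(\ell_n)\quad\text{and}\quad|J_n|\leq2^{d_n-m(\ell_n)}\qquad\text{for all }n,\]
and $x^{[n]}\in J_n$ for infinitely many $n$.
\end{lem}

\begin{proof}
Let $(U_r)_r$ be a Schnorr test capturing $x$. Split each $U_r$ into disjoint
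clopen pieces, one (possibly empty) for each stage of its enumeration, and list
the pieces of all the $U_r$ effectively. Write each piece in turn as $\cyl{F_i}$
with $F_i\subseteq2^i$, using a larger $i$ each time, and put $F_i=\emptyset$ for
the lengths that are skipped. Then $(F_i)_i$ is computable, and
$x\prefix i\in F_i$ for infinitely many $i$. The sum
$\sum_i|F_i|2^{-i}=\sum_r\lambda(U_r)$ is a computable real, so its tails are
uniformly computable and tend to $0$. Starting from $p_0=0$, we can therefore
compute integers
\[p_{j+1}>p_j+m(p_j)\qquad\text{such that}\qquad
\sum_{i\geq p_{j+1}}|F_i|2^{-i}<2^{-p_j-m(p_j)}.\]
Let $G_j$ be the set of strings of length $p_{j+2}$ that extend a member of $F_i$
for some $i\in[p_{j+1},p_{j+2})$. Then
\[|G_j|\leq2^{p_{j+2}-p_j-m(p_j)},\]
and $x\prefix p_{j+2}\in G_j$ for infinitely many $j$. Fix $e\in\{0,1\}$ such that
infinitely many of these $j$ are congruent to $e$ modulo $2$.

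Put $\ell_0=0$ and $J_0=\emptyset$. For $n\geq1$, put $\ell_n=p_{2n+e}$, and obtain
$J_n$ by deleting the first $\ell_n$ bits of each string in $G_{2n+e}$. The bound
on $d_n$ follows from $p_{j+1}>p_j+m(p_j)$, and the bound on $|J_n|$ follows from
that on $|G_{2n+e}|$. Finally, for $n\geq1$, we have $x^{[n]}\in J_n$ whenever
$x\prefix p_{2n+e+2}\in G_{2n+e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We find a word that each block of $x$ avoids, recode that word as a run of zeros,
and let the shift move zeros into its place.

\proofstep{Step 1: Finding words that $x$ avoids}

Let $V$ be a dense $\Sigma^0_1$ set with $x\notin V$. For each $\ell$, we can
compute a string $w_\ell$ with $|w_\ell|>\ell$ such that
\[\cyl{\sigma w_\ell}\subseteq V\qquad\text{for every }\sigma\in2^\ell.\]
To do so, start with $w=0^{\ell+1}$ and go through the strings $\sigma\in2^\ell$ one
at a time, each time extending $w$ so that $\cyl{\sigma w}\subseteq V$. By density,
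such an extension can be found by enumerating $V$, and extending $w$ preserves the
earlier inclusions.

Apply Lemma~\ref{blocks} with $m(\ell)=2|w_\ell|+1$. Put $g_n=|w_{\ell_n}|$ and
$m_n=2g_n+1$, and note that $g_n>\ell_n\geq n$. Let $K_n$ consist of the strings in
$2^{d_n}$ that begin with $w_{\ell_n}$. Because $x\notin V$, we have
$x^{[n]}\notin K_n$ for every $n$.

\proofstep{Step 2: Defining $T$ and $A$}

Choose a permutation $\pi_n$ of $2^{d_n}$ that sends
\begin{itemize}
\item $K_n$ \emph{onto} the set of strings beginning with $0^{g_n}$, and
\item $J_n\setminus K_n$ \emph{into} the set of strings beginning with $10^{2g_n}$.
\end{itemize}
One exists because the two targets are disjoint, the first has
$2^{d_n-g_n}=|K_n|$ elements, and the second has $2^{d_n-m_n}\geq|J_n|$ elements.
Let $H$ and $T$ be given by Lemma~\ref{recode}, and let
\[A=\{y:y^{[n]}\notin K_n\text{ for all }n\}
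=\{y:\text{for no $n$ does $u_n(y)$ begin with }0^{g_n}\}.\]
This is a $\Pi^0_1$ set containing $x$. By independence of the blocks,
\[\lambda(A)=\prod_n\bigl(1-2^{-g_n}\bigr)\geq\prod_n\bigl(1-2^{-n-1}\bigr)>0.\]
The product of the first $N$ factors differs from $\lambda(A)$ by at most
$\sum_{n\geq N}2^{-g_n}\leq2^{-N}$, so $\lambda(A)$ is computable.

\proofstep{Step 3: Showing that $x$ never returns}

Given $k>0$, take $n\geq k$ with $x^{[n]}\in J_n$. Since $x^{[n]}\notin K_n$, we have
$u_n(x)=10^{2g_n}$. As $H(T^k(x))=S^k(H(x))$ and $1\leq k\leq g_n$, the first $g_n$
bits of $u_n(T^k(x))$ are the bits numbered $k,\dots,k+g_n-1$ of $u_n(x)$. These are
all $0$, so $T^k(x)\notin A$.
\end{proof}

Combining this with Theorem~\ref{Schnorr-suff} gives an exact characterization.

\begin{cor}\label{characterization}
A point $x\in2^\N$ is Schnorr random or weakly 1-generic if and only if, for every
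$\Pi^0_1$ set $A\ni x$ with computable $\lambda(A)>0$ and every computable ergodic
m.p.t.\ $T$ with $x\in\dom T$, some $k>0$ has $T^k(x)\in A$.
\end{cor}

\subsection{Discussion}

\citet[Section~3.4]{Veltri} asks whether the transformation in \ref{V2} can be made
ergodic, and observes that Corollary~\ref{characterization} would follow.
Theorem~\ref{main}(b) answers this affirmatively.

He also asks whether ``weakly 1-generic'' can be replaced by ``1-generic'' in
\ref{V2}. We do not settle that question. By Theorem~\ref{Schnorr-suff}, the
transformations for the remaining points would have to be non-ergodic, so they
could not be recoded shifts.

\appendix
\section{Appendix}\label{sec:background}

\subsection{Randomness and genericity}

A subset of $2^\N$ is $\Sigma^0_1$ if it equals $\cyl W$ for a computably
enumerable set $W$ of strings. Complements of such sets are $\Pi^0_1$.
Equivalently, the $\Pi^0_1$ sets are the sets of paths through computable trees.
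A \textbf{Schnorr test} is a uniformly $\Sigma^0_1$ sequence $(U_r)_r$ whose
measures are uniformly computable and satisfy $\lambda(U_r)\leq2^{-r}$. It
\textbf{captures} the points of $\bigcap_rU_r$. A point is
\begin{itemize}
\item \textbf{Kurtz random} if it belongs to no null $\Pi^0_1$ set,
\item \textbf{Schnorr random} if no Schnorr test captures it, and
\item \textbf{weakly 1-generic} if it belongs to every dense $\Sigma^0_1$ set.
\end{itemize}

\subsection{Computable measure-preserving systems}

We use the conventions of \citet{Veltri}. An m.p.t.\ may be partial, but it must
map its domain into itself and satisfy $\lambda(T^{-1}(B))=\lambda(B)$ for all
Borel $B$. In particular, its domain has full measure. It is \textbf{computable}
if the sets $T^{-1}\cyl\sigma$ are the intersections with $\dom T$ of uniformly
$\Sigma^0_1$ sets. For a total map, this says that an algorithm finds each output
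bit from finitely many input bits, and we use the same definition when $2^\Z$ is
the domain or range.

An m.p.t.\ is \textbf{ergodic} if every Borel set $B$ with $T^{-1}(B)=B$ has measure
$0$ or $1$. It is \textbf{mixing} if
$\lambda(T^{-k}(B)\cap C)\to\lambda(B)\lambda(C)$ for all Borel $B$ and $C$.

We use only the following facts from ergodic theory
\citep[Chapter~1]{Walters}. The shift $S$ preserves the fair-coin measure and is
mixing, and mixing implies ergodicity. If $T$ is an m.p.t.\ and $\lambda(A)>0$,
then almost every $y\in A$ has $T^k(y)\in A$ for some $k>0$ (Poincar\'e
recurrence). When $T$ is ergodic, the same holds for almost every $y\in2^\N$.

\end{document}
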